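\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\qv}[1]{\langle X\rangle_{#1}}

\begin{document}

\title{{\bf Sharp bounds for \\ martingale small-ball probabilities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{X_n\}$ be a martingale in a Hilbert space whose increments have norm at most $L$ and whose conditional variances add up to $V$ at time $n$. We determine the largest possible probability that $X_n$ lies in a given ball, up to universal constant factors and for all values of the parameters. We also prove that
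\[
\P(\|X_n\|\le R)\le \frac{(\kappa+\e)R+C_\e L}{\sqrt V}\,,
\]
where the constant $\kappa=1.2168\ldots$ is explicit and best possible. These results improve the bound $O(L^{20}R/\sqrt n)$ of Lee, Peres and Smart. For unbounded increments, we show that the decay rate $V^{-1/2}$ is guaranteed exactly when the envelope of the conditional tails satisfies a Dini condition. As an application, simple random walk on an infinite amenable vertex-transitive graph of degree $d$ is within distance $r$ of its starting point at time $t$ with probability $O((r+1)\sqrt{d/t})$, which is optimal.
\end{abstract}

\section{Introduction}

Fix a separable real Hilbert space $\cH$ and a square-integrable martingale $\{X_n\}$ in $\cH$, adapted to $\{\cF_n\}$ and started from a point $x_0$. Write
\[
D_k=X_k-X_{k-1},\qquad v_k=\E\left[\|D_k\|^2\mid \cF_{k-1}\right],\qquad \qv n=v_1+\cdots+v_n\,.
\]
We ask how large $\P(\|X_n\|\le R)$ can be when $\|D_k\|\le L$ for all $k$. One may picture a controller who selects the law of each increment and wants to finish in the ball.

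If the $v_k$ are only confined to an interval, the controller can do polynomially better than simple random walk \cite{GPZ13}. Lee, Peres and Smart \cite{LPS16} showed that this is impossible when the $v_k\ge1$ are deterministic. They proved that for $1\le R\le\sqrt n$,
\begin{equation}\label{eq:LPS}
\P(\|X_n\|\le R)\le \frac{c_LR}{\sqrt n}\,e^{-\|x_0\|^2/(6L^2n)},\qquad c_L=O(L^{20})\,.
\end{equation}
Armstrong and Zeitouni \cite{AZ16} independently obtained the rate $n^{-1/2}$ for constant $v_k$, with an unspecified dependence on $L$.

Our main theorem gives the true order of this probability in the whole range of parameters. Throughout, $C$ and $c$ are positive universal constants that may change from line to line, and $\asymp$ denotes equality up to such constants. Given $L,V>0$ and $R\ge0$, put
\[
r=(\|x_0\|-R)_+\,,\qquad W=V+Lr+L^2,\qquad h(y)=(1+y)\log(1+y)-y\,,
\]
and define
\[
\Theta=\min\left\{1,\frac{R+L}{\sqrt W},\frac{\sqrt W}{r}\right\}\exp\left(-\frac{V}{L^2}\,h\Big(\frac{Lr}{V}\Big)\right)\chi\,,
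\qquad \chi=\frac{\beta^{1-\theta}}{\beta+\theta^2}\,,
\]
where $\beta=V/W$ and $\theta$ is the fractional part of $W/L^2$. Since $\beta+\theta^2\ge\beta^{1-\theta}\theta^{2\theta}$, we have $\beta/2\le\chi\le3$. Thus the arithmetic factor $\chi$ can be dropped from an upper bound, and it matters only when $V\ll Lr+L^2$.

\begin{theorem}\label{thm:main}
Let $L,V>0$, $R\ge0$ and $x_0\in\cH$.
\begin{enumerate}
\item[(i)] If $\|D_k\|\le L$ almost surely for all $k$, then
\[
\P\left(\|X_n\|\le R\ \text{ and }\ V-R^2\le\qv n\le V\ \text{ for some } n\right)\le C\,\Theta\,.
\]
In particular, if $\qv n=V$ almost surely, then $\P(\|X_n\|\le R)\le C\,\Theta$.
\item[(ii)] There are an integer $n$ and a martingale with independent increments, supported on a line, such that $X_0=x_0$, $\|D_k\|\le L$, $\qv n=V$, and $\P(\|X_n\|\le R)\ge c\,\Theta$.
\end{enumerate}
\end{theorem}

Part (i) makes no assumption on the individual conditional variances, which may be random and may vanish. When $L^2\le V$ and $Lr^3\le V^2$, the bound is Gaussian with the correct variance:
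\[
\Theta\asymp\min\left\{1,\frac{R+L}{\sqrt V},\frac{\sqrt V}{r}\right\}e^{-r^2/(2V)}\,.
\]
Theorem \ref{thm:main} gives \eqref{eq:LPS} with $c_L=O(L)$. Indeed, in that setting $n\le V\le L^2n$, and we may assume $r\le Ln$. The inequality $h(y)\ge y^2/(2+2y/3)$ then bounds the exponent below by $3r^2/(8L^2n)$, and $\|x_0\|^2\le2r^2+2n$. Linear growth in $L$ is necessary even if $v_k\equiv1$, as one sees from the walk that steps $\pm L$ with probability $1/(2L^2)$ each and otherwise stays put.

For $L\ll R\ll\sqrt V$, we can also identify the leading constant. Let
\[
\kappa=\left(\int_0^\infty\frac{e^{-w^2/2}}{1+w^2}\,dw\right)^{-1}=1.2168\ldots
\]

\begin{theorem}\label{thm:constant}
For every $\e>0$ there is a constant $C_\e$ such that the following holds. If $\|D_k\|\le L$ for all $k$ and $\qv n=V$ almost surely, then for every $R\ge0$,
\[
\P(\|X_n\|\le R)\le\frac{(\kappa+\e)R+C_\e L}{\sqrt V}\,.
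\]
The number $\kappa$ cannot be lowered, even for martingales in $\R^2$ with $\|D_k\|\equiv1$.
\end{theorem}

The corresponding constant for simple random walk is $\sqrt{2/\pi}=0.7978\ldots$ So the freedom to choose directions does help the controller, by a factor of about $1.525$.

Next we drop boundedness. Let $\omega:[1,\infty)\to[0,1]$ be nonincreasing, and consider the following conditions, required almost surely for all $k\ge1$:
\begin{enumerate}
\item[(M1)] $v_k\le1$.
\item[(M2)] $\E\left[\|D_k\|^2\1_{\{\|D_k\|>s\}}\mid\cF_{k-1}\right]\le\omega(s)\,v_k$ for all $s\ge1$.
\end{enumerate}

\begin{theorem}\label{thm:dini}
Let $\omega:[1,\infty)\to[0,1]$ be nonincreasing.
\begin{enumerate}
\item[(i)] If {\rm(M1)} and {\rm(M2)} hold and $\qv n=V$ almost surely, then for $1\le R\le\sqrt V$,
\[
\P(\|X_n\|\le R)\le\frac{CR}{\sqrt V}\exp\left(C\int_R^{\sqrt V}\frac{\omega(s)}{s}\,ds\right).
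\]
\item[(ii)] For every integer $V\ge1$, there is an integer-valued martingale satisfying {\rm(M1)} and {\rm(M2)}, with $X_0=0$ and $v_k\equiv\frac12$, such that
\[
\P(X_{2V}=0)\ge\frac{c}{\sqrt V}\exp\left(c\int_1^{\sqrt V}\frac{\omega(s)}{s}\,ds\right).
\]
\end{enumerate}
\end{theorem}

Hence a bound $O(R/\sqrt V)$ holds throughout this class if and only if $\int_1^\infty\omega(s)\,ds/s<\infty$. For example, if $\E[\|D_k\|^{2+a}\mid\cF_{k-1}]\le L^av_k$ for some $a>0$, then rescaling gives $\P(\|X_n\|\le R)\le C_a(R+L)/\sqrt V$. On the other hand, taking $\omega(s)=1/\log(es)$ in the construction for (ii) shows that a bound on the conditional mean of $\|D_k\|^2\log_+\|D_k\|$ is not enough. When the integral diverges, we do not determine the best constant in the exponent.

\medskip
\noindent
{\bf Remarks on the proof.}
We evaluate the one-dimensional heat kernel at the norm of the martingale and the variance that remains to be spent. Up to Taylor errors this is a supermartingale, in every dimension. The errors made while the remaining variance is about $\rho^2$ are controlled by small-ball probabilities of the same martingale at radii $\rho$ and larger. A discrete Gr\"onwall argument over dyadic radii then shows that shrinking the ball reduces the probability proportionally. We shrink from the radius at which a one-dimensional tail bound is already sharp, and this gives Theorem \ref{thm:main}. No dimension reduction is needed.

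The constant $\kappa$ comes from the continuous-time problem, which we solve exactly. The best strategy moves radially until the squared norm plus the remaining variance falls to $R^2$. From then on it moves tangentially, which guarantees success.

\medskip

The estimate \eqref{eq:LPS} was motivated by random walks on transitive graphs. In the following two cases, it gives a bound $O(d^{21/2}r/\sqrt t)$ for $r\ge1$ \cite{LPS16}. We obtain the optimal dependence on the degree.

\begin{theorem}\label{thm:graphs}
Let $\{Z_t\}$ be simple random walk on a connected, vertex-transitive, $d$-regular graph $G$, and let $t\ge1$. Suppose that $G$ is infinite and amenable, or that $G$ is finite and $t\le(1-\lambda)^{-1}$, where $\lambda$ is the second-largest eigenvalue of the transition matrix. Then for every $r\ge0$,
\[
\P\left(\dist_G(Z_0,Z_t)\le r\right)\le C(r+1)\sqrt{d/t}\,.
\]
\end{theorem}

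We close with the sources of our methods. The heat kernel is the test function in both \cite{LPS16} and \cite{AZ16}. Smoothing by the remaining variance, and bounding the errors recursively, goes back to the martingale Berry--Esseen theorem of Bolthausen \cite{Bol82}. For real martingales, Fan's version of that theorem \cite{Fan16} gives $\P(|X_n|\le R)\le C\big(R+L\log(2+\sqrt V/L)\big)/\sqrt V$. The logarithm is unavoidable for the Kolmogorov distance, but Theorem \ref{thm:main} removes it for small balls. The form of Theorem \ref{thm:main}(i) is modelled on Freedman's inequality \cite{Fre75}. The term $\sqrt W/r$ is Talagrand's ``missing factor'' \cite{Tal95}, established for martingale tails by Bentkus \cite{Ben04}, whose Poisson comparison we use. Switching between radial and tangential motion was studied, for a different control problem, by Cox and Robinson \cite{CR21}. Mollifying a supersolution in order to pass to discrete time is a device of Krylov \cite{Kry00}.

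\section{Martingale small-ball probabilities}\label{sec:upper}

We write $\E_k$ for conditional expectation given $\cF_k$. A martingale defined up to time $n$ is kept constant afterwards. Fix $V>0$ and let $t_k=V-\qv k$ be the remaining variance, which is $\cF_{k-1}$-measurable. The function to be bounded is
\[
p(\rho)=\P\left(\|X_k\|\le\rho\text{ and }0\le t_k\le\rho^2\text{ for some }k\ge0\right),
\]
which is nondecreasing in $\rho$. We assume (M1) and (M2) throughout this section. The case $\omega\equiv0$ says precisely that $\|D_k\|\le1$.

Set $\omega=1$ on $[0,1)$, and let $\delta(\rho)=\rho^{-1}\int_0^\rho\omega(s)\,ds$. For $\rho\ge1$, the function $\delta$ is nonincreasing, $1/\rho\le\delta(\rho)\le1$, and
\begin{equation}\label{eq:delta}
\E_{k-1}\left[\|D_k\|^2\min(1,\|D_k\|/\rho)\right]=\frac1\rho\int_0^\rho\E_{k-1}\left[\|D_k\|^2\1_{\{\|D_k\|>s\}}\right]ds\le\delta(\rho)\,v_k\,.
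\end{equation}
We use the weight
\[
\gamma(y)=e^{-y}\ \text{ if }\omega\equiv0,\qquad \gamma(y)=(1+y)^{-2}\ \text{ otherwise.}
\]
Put $\gamma_0=1$ and $\gamma_i=\gamma(2^{i-1})$ for $i\ge1$. For either weight, the sequence $2^i\gamma_i$ is decreasing and summable. Define
\[
H(\rho)=\frac1\rho\sum_{i\ge0}\gamma_i\,p(2^i\rho)\,.
\]
By considering the least $i$ for which the event defining $p(2^i\rho)$ occurs, we get
\begin{equation}\label{eq:sup}
\E\sup\left\{\gamma(\|X_k\|/\rho):0\le t_k\le\rho^2\right\}\le\rho H(\rho)\,,
\end{equation}
where the supremum of the empty set is $0$.

Our test function is $g(x,t)=t^{-1/2}e^{-\|x\|^2/(2t)}$. We begin with its change in one step.

\begin{lemma}\label{lem:step}
If $t\ge1$ is $\cF_{k-1}$-measurable, then
\[
\E_{k-1}\,g(X_k,t)\le g(X_{k-1},t+v_k)+Cv_k\,\delta(\sqrt t)\,t^{-3/2}\,\gamma\big(\|X_{k-1}\|/\sqrt t\big)\,.
\]
\end{lemma}

\begin{proof}
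Let $x=X_{k-1}$, $y=x/\sqrt t$, $z=D_k/\sqrt t$ and $\phi(y)=e^{-\|y\|^2/2}$. Let $Q$ be the second-order Taylor polynomial of $\phi$ at $y$. We claim that
\[
|\phi(y+z)-Q(z)|\le C\|z\|^2\min(1,\|z\|)\,\gamma(\|y\|)\,.
\]
If $\|z\|\le1$, this holds because the third derivative of $\phi$ has norm at most $Ce^{-\|y\|}$ on the unit ball around $y$. The case $\|z\|>1$ does not occur when $\omega\equiv0$. Otherwise it follows from $|Q(z)|\le C\|z\|^2e^{-\|y\|}$ and
\[
\phi(y+z)\le C(1+\|y+z\|)^{-2}\le C(1+\|z\|)^2(1+\|y\|)^{-2}.
\]

The linear term of $Q(z)$ has conditional mean zero. The quadratic term is
\[
\tfrac12\phi(y)\left(\langle y,z\rangle^2-\|z\|^2\right)\le\tfrac12\phi(y)\left(\|y\|^2-1\right)\|z\|^2=t^{3/2}\,\partial_tg(x,t)\,\|z\|^2.
\]
Using \eqref{eq:delta}, we obtain
\[
\E_{k-1}\,g(X_k,t)\le g(x,t)+v_k\,\partial_tg(x,t)+Cv_k\,\delta(\sqrt t)\,t^{-3/2}\gamma(\|y\|)\,.
\]
On $[t,2t]$ we have $|\partial_t^2g(x,\cdot)|\le Ct^{-5/2}e^{-\|y\|}$. So the first two terms differ from $g(x,t+v_k)$ by at most $Cv_k^2t^{-5/2}\gamma(\|y\|)$. Since $v_k/t\le1/t\le\delta(\sqrt t)$, the lemma follows.
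\end{proof}

We now add up these errors, scale by scale.

\begin{lemma}\label{lem:sum}
Let $a\ge1$, and put $Y_k=g(X_k,t_k+a)$ if $t_k\ge0$ and $Y_k=0$ otherwise, with $Y_\infty=0$. Let $\sigma\le\tau$ be stopping times. Suppose that $\mathcal S\subseteq[2,\infty)$ is a countable set such that $t_k+a\in\bigcup_{\rho\in \mathcal S}[\rho^2/4,\rho^2)$ whenever $\sigma<k\le\tau$ and $t_k\ge0$. Then
\[
\E Y_\tau\le\E Y_\sigma+C\sum_{\rho\in \mathcal S}\delta(\rho/2)H(\rho)\,.
\]
\end{lemma}

\begin{proof}
On $\{t_k\ge0\}$, let $e_k$ be the error term of Lemma \ref{lem:step} with $t=t_k+a$, and let $e_k=0$ elsewhere. Since $t_k$ is predictable, $\E_{k-1}Y_k\le Y_{k-1}+e_k$. Optional stopping at bounded times and monotone convergence give $\E Y_\tau\le\E Y_\sigma+\E\sum_{\sigma<k\le\tau}e_k$.

Fix $\rho\in \mathcal S$, and consider the $k$ with $t_k\ge0$ and $\rho^2/4\le t_k+a<\rho^2$. For these $k$ we have $0\le t_k\le t_{k-1}\le t_k+1\le\rho^2$, so the numbers $v_k=t_{k-1}-t_k$ sum to at most $\rho^2$. Also
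\[
e_k\le Cv_k\,\delta(\rho/2)\,\rho^{-3}\gamma(\|X_{k-1}\|/\rho)\,.
\]
By \eqref{eq:sup}, these terms contribute at most $C\delta(\rho/2)H(\rho)$ in expectation.
\end{proof}

The next lemma is the heart of the argument. It compares a small ball with larger ones.

\begin{lemma}\label{lem:shrink}
If $R\ge1$ and $\rho=2^JR\le\sqrt V$ for an integer $J\ge0$, then
\[
p(R)\le CR\,H(\rho)\exp\left(C\int_R^\rho\frac{\omega(s)}{s}\,ds\right).
\]
\end{lemma}

\begin{proof}
Write $\rho_j=2^jR$, $q_j=p(\rho_j)/\rho_j$ and $H_j=H(\rho_j)$, so that $H_j=\sum_{i\ge0}2^i\gamma_i\,q_{j+i}$. Fix $0\le j<J$. We apply Lemma \ref{lem:sum} with $a=\rho_j^2$ and
\[
\sigma=\inf\{k:t_k\le\rho_{J-1}^2\},\qquad\tau=\inf\{k:\|X_k\|\le\rho_j,\ 0\le t_k\le\rho_j^2\}\,.
\]
On $\{\tau<\infty\}$ we have $Y_\tau\ge c/\rho_j$, so $\E Y_\tau\ge cq_j$. On $\{\sigma<\infty\}$, condition (M1) and $t_0=V>\rho_{J-1}^2$ give $t_\sigma\ge\rho_{J-1}^2-1$. Hence $t_\sigma+a\in[\rho_{J-1}^2,2\rho_{J-1}^2]$ and $Y_\sigma\le C\rho_J^{-1}\gamma(\|X_\sigma\|/\rho_J)$. By \eqref{eq:sup}, $\E Y_\sigma\le CH_J$. We may take $\mathcal S=\{\rho_{j+1},\dots,\rho_J\}$, and we conclude that
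\[
q_j\le CH_J+C\sum_{l=j+1}^J\delta(\rho_{l-1})H_l\,.
\]

Since $2^i\gamma_i$ is decreasing and summable, $H_j\le C\max_{j\le l<J}q_l+H_J$. Thus there is a universal $K\ge1$ such that for all $0\le j\le J$,
\[
H_j\le A_j:=KH_J+K\sum_{l=j+1}^J\delta(\rho_{l-1})H_l\,.
\]
It follows that $A_{j-1}\le(1+K\delta(\rho_{j-1}))A_j$, and therefore
\[
q_0\le H_0\le KH_J\exp\left(K\sum_{l=0}^{J-1}\delta(\rho_l)\right).
\]
Finally, monotonicity of $\delta$ and the identity $\delta(s)/s=\omega(s)/s-\delta'(s)$ give
\[
\sum_{l=0}^{J-1}\delta(\rho_l)\le1+2\int_R^\rho\frac{\delta(s)}s\,ds\le3+2\int_R^\rho\frac{\omega(s)}s\,ds\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dini}(i)]
Apply Lemma \ref{lem:shrink} with $\sqrt V/2<\rho\le\sqrt V$, and use $H(\rho)\le C/\rho$.
\end{proof}

When $\omega\equiv0$, this argument gives $p(\rho)\le C\rho/\sqrt V$ for all $\rho\ge1$, and hence
\begin{equation}\label{eq:Hbound}
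H(\rho)\le C/\sqrt V\qquad(\rho\ge1)\,.
\end{equation}

To treat distant balls, we replace the trivial bound on $H$ by a tail estimate. Let $\Pi_\mu$ denote a Poisson variable with mean $\mu$. The following comparison is due to Bentkus \cite{Ben04} when the conditional variances have deterministic bounds. We include a proof of the form that we need.

\begin{lemma}\label{lem:poisson}
Suppose that $\|D_k\|\le1$ for all $k$. Let $\mathbf e$ be a unit vector and $M_k=\langle x_0-X_k,\mathbf e\rangle$. Then for all real $a<y$,
\[
T(y):=\P\left(M_k\ge y\text{ and }t_k\ge0\text{ for some }k\right)\le\frac{\E(\Pi_V-V-a)_+^2}{(y-a)^2}\,.
\]
\end{lemma}

\begin{proof}
Suppose that $\xi\le1$, $\E\xi=0$ and $\E\xi^2\le v$. We claim that for every real $b$,
\begin{equation}\label{eq:onepoisson}
\E(\xi-b)_+^2\le\E(\Pi_v-v-b)_+^2\,.
\end{equation}
We may assume $v>0$. For $b\ge1$ the left side vanishes. For $b\le-v$ the right side equals $v+b^2$, which is at least $\E(\xi-b)^2$. For $-v<b<1$ we have $(\xi-b)_+\le\frac{1-b}{1+v}|\xi+v|$, so the left side is at most $(1-b)^2v/(1+v)$. The right side is at least this large by Cauchy--Schwarz, because $\E[(\Pi_v-v-b)\Pi_v]=(1-b)v$ and $\E\Pi_v^2=v(1+v)$.

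Now let $F(x,t)=\E(x+\Pi_t-t-a)_+^2$. By \eqref{eq:onepoisson} and the additivity of independent Poisson variables, $F(M_k,t_k)\1_{\{t_k\ge0\}}$ is a nonnegative supermartingale. Jensen's inequality gives $F(x,t)\ge(x-a)_+^2$, and the maximal inequality finishes the proof.
\end{proof}

By scaling, it suffices to prove Theorem \ref{thm:main} for $L=1$. In that case, set
\[
m=\lfloor V+r\rfloor,\qquad N=m+1,\qquad\nu=\frac VN,\qquad\ell=\frac{N}{r+\sqrt N},\qquad\pi_j=\P(\Pi_V=j)\,.
\]
Then $V+r=m+\theta$, $W=N+\theta$, $\nu<1$ and $\frac12\le\ell\le\sqrt N$. Stirling's formula gives
\[
m!\,N^\theta\asymp\Gamma(V+r+1)\asymp\sqrt W\left(\frac{V+r}{e}\right)^{V+r},
\]
and so $\pi_m\asymp W^{-1/2}e^{-Vh(r/V)}\beta^{-\theta}$. Since $\nu\asymp\beta$, we obtain
\begin{equation}\label{eq:Theta}
\Theta\asymp\pi_m\,\frac{\nu}{\nu+\theta^2}\,\min(R+1,\ell)\,.
\end{equation}
Note that $\ell>4$ forces $N>16$ and $r<N/4$, hence $V\ge N/2$. Therefore
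\begin{equation}\label{eq:bigell}
\Theta\asymp\pi_m\min(R+1,\ell)\qquad\text{if }\ell>4\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $L=1$ and $\omega\equiv0$. Use Lemma \ref{lem:poisson} with $\mathbf e=x_0/\|x_0\|$, or with any unit vector if $x_0=0$. If $\|X_k\|\le\rho$, then $M_k\ge\|x_0\|-\rho$. As $T(0)=1$, we get
\[
p(R)\le T(r)\qquad\text{and}\qquad p(\rho)\le T(r-\rho)\ \text{ for all }\rho\ge0\,.
\]
Taking $a=m-V-b$ in the lemma gives
\begin{equation}\label{eq:T}
T(r-y)\le\frac{\E(\Pi_V-m+b)_+^2}{(b+\theta-y)^2}\qquad(b>y\ge0)\,.
\end{equation}
Since $V\le N-r$, for $i\ge1$ we have
\begin{equation}\label{eq:right}
\frac{\pi_{m+i}}{\pi_m}\le\nu\prod_{j=1}^{i-1}\frac{1-r/N}{1+j/N}\le2\nu\,e^{-(i-1)/(2\ell)}\,.
\end{equation}
Here we used that $1+j/N\ge e^{1/(2\sqrt N)}$ for $j\ge\sqrt N$.

\medskip\noindent
{\bf Case I:} $\ell\le4$.

\medskip
Take $y=0$ and $b=\sqrt\nu<1$ in \eqref{eq:T}. By \eqref{eq:right}, the numerator is at most $C\nu\pi_m$. Hence $p(R)\le C\pi_m\nu/(\nu+\theta^2)\le C\Theta$.

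\medskip\noindent
{\bf Case II:} $\ell>4$.

\medskip
Now $V\ge N/2$, so $\pi_{m-i}\le\pi_m(1+r/V)^i\le\pi_me^{2i/\ell}$ for $i\ge0$. Take $b=y+\ell$. Together with \eqref{eq:right}, this bounds the numerator in \eqref{eq:T} by
\[
\pi_m\sum_{0\le i\le b}(b-i)^2e^{2i/\ell}+2\pi_m\sum_{i\ge1}(b+i)^2e^{-(i-1)/(2\ell)}\le C\pi_m\ell^3e^{2b/\ell}\,.
\]
Therefore
\begin{equation}\label{eq:shift}
T(r-y)\le C\ell\,\pi_m\,e^{2y/\ell}\qquad(y\ge0)\,.
\end{equation}
If $R+1\ge\ell/8$, we take $y=0$ and conclude by \eqref{eq:bigell}. Otherwise, choose $J\ge0$ so that $\rho=2^J(R+1)\in(\ell/16,\ell/8]$. Then $\rho\le\sqrt V$, and \eqref{eq:shift} gives $p(2^i\rho)\le C\ell\pi_m\exp(2^{i-2})$. Since $\gamma_i=\exp(-2^{i-1})$ for $i\ge1$, it follows that $H(\rho)\le C\pi_m$. By Lemma \ref{lem:shrink},
\[
p(R)\le p(R+1)\le C(R+1)\pi_m\le C\Theta\,.\qedhere
\]
\end{proof}

\section{Lower bounds}

The examples for Theorem \ref{thm:main} are Poisson-like walks whose jump size is tuned so that an atom lands exactly on the boundary of the ball.

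\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Take $L=1$, and keep the notation of \eqref{eq:Theta}. It suffices to find a finite sum $S$ of independent centered variables, each bounded by $1$ in absolute value, such that $\E S^2=V$ and $\P(r\le S\le r+R)\ge c\Theta$. Indeed, we then subtract the partial sums from $x_0$ in the direction $\mathbf e$.

A \emph{filler} of variance $v\le1$ is a variable equal to $\pm1$ with probability $v/2$ each, and to $0$ otherwise. We may allow $S$ to contain a summand $\alpha(\Pi_\mu-\mu)$ with $0<\alpha\le1$. To see this, replace $\Pi_\mu$ by a sum of $n$ Bernoulli variables of mean $\mu/n$, and add a filler of variance $\alpha^2\mu^2/n$. The variance is unchanged, and for large $n$ any given finite set of atoms keeps at least half of its probability. We will also use that $\mu\mapsto\P(\Pi_\mu=j)$ increases on $[0,j]$.

By continuity, there is $\alpha\in[\sqrt\nu,1]$ with $\alpha N-V/\alpha=r$. Let $\mu=V/\alpha^2\in[V,N]$ and $S=\alpha(\Pi_\mu-\mu)$. If $\Pi_\mu=N+i$, then $S=r+\alpha i$. Hence
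\begin{equation}\label{eq:lower}
\P(r\le S\le r+R)\ge\sum_{0\le i\le R}\pi_{N+i}\,.
\end{equation}
Suppose that $\ell>4$. For $0\le i\le\ell$, the bounds $\ell r\le N$, $\ell^2\le N$ and $N\le2V$ give
\[
\frac{\pi_{N+i}}{\pi_m}\ge\prod_{j=1}^{i+1}\frac{V}{V+r+j}\ge\exp\left(-\frac{(\ell+1)(r+\ell+1)}{V}\right)\ge c\,,
\]
and we are done by \eqref{eq:bigell}.

For $\ell\le4$, it is enough to achieve $\P(S=r)\ge c\pi_m\nu/(\nu+\theta^2)$. If $\nu\ge\frac14$, the example above does this, since $\pi_N=\nu\pi_m$. So assume that $\nu<\frac14$.

Suppose first that $m\ge1$. Then $V\le m/2$, and so $r\ge\frac12+\theta$. Put $b=\max(\theta,\sqrt\nu)\le\min(1,r)$. Let $\xi$ equal $b$ with probability $\nu/(\nu+b^2)$, and $-\nu/b$ otherwise. It is centered, bounded by $1$, and has variance $\nu$. Let $V'=V-\nu=Vm/N$. The function $\alpha m-V'/\alpha+b$ equals $b\le r$ at $\alpha=\sqrt{V'/m}$, and it is at least $r$ at $\alpha=1$. Choose $\alpha$ in between for which it equals $r$, and put $\mu=V'/\alpha^2\in[V',m]$. Then $S=\alpha(\Pi_\mu-\mu)+\xi$ satisfies
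\[
\P(S=r)\ge\P(\Pi_{V'}=m)\,\frac{\nu}{\nu+b^2}\ge\pi_m\Big(\frac mN\Big)^m\frac{\nu}{2(\nu+\theta^2)}\ge\frac{\pi_m}{2e}\cdot\frac{\nu}{\nu+\theta^2}\,.
\]

Finally, suppose that $m=0$, so that $V=\nu<\frac14$ and $r\le\theta<1$. If $r\ge\sqrt V$, let $S$ be centered with values $r$ and $-V/r$. Then $\P(S=r)=V/(V+r^2)\ge\nu/(\nu+\theta^2)$. If $r<\sqrt V$, let $S$ be a fair choice of $\pm r$ plus a filler of variance $V-r^2$. Then $\P(S=r)\ge\frac38$.
\end{proof}

With unbounded increments, a controller who is near the origin can spend part of the variance on rare long jumps. This yields a small gain at every scale.

\begin{proof}[Proof of Theorem \ref{thm:dini}(ii)]
For an integer $K\ge1$, a \emph{$K$-step} equals $\pm K$ with probability $1/(4K^2)$ each, and $0$ otherwise. It has variance $\frac12$, and its generator is the symmetric operator
\[
\Delta_Kf(x)=\frac{f(x+K)+f(x-K)-2f(x)}{4K^2}\,.
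\]
Let $\varphi(y)=(1-y^2)_+^5$. For a universal $A\ge1$ to be chosen, put $K_t=\lceil A\sqrt{t+1}\,\rceil$ and $\varphi_t(x)=\varphi(x/K_t)$. Our martingale starts with $V$ independent $1$-steps. After that, if it is at $x$ with $t+1$ steps left, it takes a $K_t$-step with probability $\omega(K_t)\varphi_t(x)$, and a $1$-step otherwise. Since $\omega$ is nonincreasing, (M2) holds.

For $t\le V$, let $f_t(x)$ be the probability of finishing at $0$ from $x$ with $t$ steps left. Then $f_0=\1_{\{0\}}$ and, writing $K=K_t$,
\[
f_{t+1}=f_t+\Delta_1f_t+\omega(K)\,\varphi_t\cdot(\Delta_K-\Delta_1)f_t\,.
\]
We track $a_t=\sum_xf_t(x)$ and $b_t=\sum_xx^2f_t(x)$. We have $4K^2\Delta_K\varphi_t\ge-2$ and $\varphi''(y)\le-10+Cy^2$, so
\[
4K^2(\Delta_K-\Delta_1)\varphi_t(x)\ge8-C_1\frac{x^2+1}{K^2}\,.
\]
Also $|(\Delta_K-\Delta_1)(x^2\varphi_t)|\le C$, because the second derivative of $x^2\varphi_t(x)$ is bounded uniformly in $K$. Summation by parts now gives
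\[
a_{t+1}\ge a_t+\frac{\omega(K)}{4K^2}\left(8a_t-C_1\frac{a_t+b_t}{K^2}\right),\qquad b_{t+1}\le b_t+C_2a_t\,,
\]
where $C_1,C_2\ge1$ do not depend on $A$. Take $A=\sqrt{C_1C_2}$. By induction on $t$,
\[
b_t\le C_2\,t\,a_t\qquad\text{and}\qquad a_{t+1}\ge\left(1+\frac{\omega(K_t)}{K_t^2}\right)a_t\,.
\]
Consequently,
\[
\log a_V\ge c\sum_{j=1}^V\frac{\omega(2A\sqrt j)}{j}\ge c\int_1^{\sqrt V}\frac{\omega(s)}s\,ds-C\,.
\]
By Markov's inequality, at least half of the mass of $f_V$ lies in $|x|\le\sqrt{2C_2V}$. Once $V$ exceeds a universal constant, the local limit theorem gives $\P(X_V=x)\ge c/\sqrt V$ for all such $x$. Hence $\P(X_{2V}=0)\ge ca_V/\sqrt V$, as required. For the remaining values of $V$, use $1$-steps only.
\end{proof}

\section{The optimal constant}

Let $\{B_s\}$ be a standard real Brownian motion. For $x\in\R$, $t\ge0$ and $R>0$, define
\[
u_R(x,t)=\P\left((x+B_s)^2+t-s\le R^2\text{ for some }s\in[0,t]\right).
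\]
By scaling, $u_R(x,t)=u_1(x/R,t/R^2)$. We first show that $u_R$ dominates every strategy in continuous time.

\begin{lemma}\label{lem:cont}
Let $\{Y_s\}$ be a continuous martingale in $\R^d$ with $Y_0=x$, and suppose that $\|Y_s\|^2-s$ is a martingale. Then
\[
\P\left(\|Y_s\|^2+t-s\le R^2\text{ for some }s\in[0,t]\right)\le u_R(\|x\|,t)\,.
\]
\end{lemma}

\begin{proof}
Let $Z_s=\|Y_s\|^2-s$. By It\^o's formula, its quadratic variation $A$ is absolutely continuous, with $A_s'\le4\|Y_s\|^2$ almost everywhere. Define $Z^*$ and $A^*$ in the same way from $Y^*_s=\|x\|+B_s$. Then $A^*_s=4\int_0^s(Y^*_w)^2\,dw$ is strictly increasing and unbounded.

By the Dambis--Dubins--Schwarz theorem \cite[Ch.~V, \S1]{RY99}, after enlarging the probability space, $Z_s=\widetilde B_{A_s}$ for a Brownian motion $\widetilde B$ started at $\|x\|^2$. The same is true of $Z^*$. Couple the two processes so that these Brownian motions coincide, for instance by making the processes conditionally independent given $\widetilde B$. Put $f(s)=(A^*)^{-1}(A_s)$. Then $Z^*_{f(s)}=Z_s$, that is,
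\[
\big(Y^*_{f(s)}\big)^2=\|Y_s\|^2+f(s)-s\,.
\]
On the open set $\{s:f(s)>s\}$, the left side is strictly larger than $\|Y_s\|^2$. There $f$ is locally absolutely continuous, and $f'(s)=A_s'/\big(4(Y^*_{f(s)})^2\big)\le1$ almost everywhere. Since $f$ is continuous and $f(0)=0$, this set must be empty. So every value taken by $Z$ on $[0,t]$ is also taken by $Z^*$ on $[0,t]$. The event in question is $\{\min_{[0,t]}Z\le R^2-t\}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:kappa}
For all $x\in\R$ and $t>0$, we have $u_1(x,t)\le\kappa/\sqrt t$. Moreover, as $t\to\infty$,
\[
\sup_x\left|\sqrt t\,u_1(x,t)-\kappa\,e^{-x^2/(2t)}\right|\to0\,.
\]
\end{lemma}

\begin{proof}
Since $\kappa>1$, we may assume that $t>1$. Let $\tau=\inf\{w\ge0:|x+B_{t-1+w}|\le\sqrt w\}$, so that $u_1(x,t)=\P(\tau\le1)$. Define $\zeta\in(0,\infty)$ by $\zeta^{-2}=\inf\{w:1+B_w=\sqrt w\}$. For $y\ge2$, the event $\zeta>y$ forces $B$ to reach $-\frac12$ by time $y^{-2}$, so $\E\zeta<\infty$. By the Markov property and scaling, $\sqrt\tau$ has the law of $|x+\sqrt{t-1}\,\mathcal N|/\zeta$, where $\mathcal N$ is a standard normal variable independent of $\zeta$. Thus
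\[
u_1(x,t)=\frac1{\sqrt{2\pi(t-1)}}\,\E\int_{-\zeta}^{\zeta}e^{-(z-x)^2/(2(t-1))}\,dz\,.
\]
This is largest at $x=0$. By dominated convergence, the second assertion holds with $\kappa'=\sqrt{2/\pi}\,\E\zeta$ in place of $\kappa$.

Now take $x=0$. Then $\sqrt\tau$ has the nonincreasing density
\[
f_t(y)=\sqrt{\frac{2}{\pi(t-1)}}\ \E\left[\zeta\,e^{-y^2\zeta^2/(2(t-1))}\right]\qquad(y\ge0)\,.
\]
The function
\[
\psi(y)=g(y,1-y^2)=(1-y^2)^{-1/2}\exp\left(-\frac{y^2}{2(1-y^2)}\right)
\]
decreases from $1$ to $0$ on $[0,1)$. The substitution $y=w/\sqrt{1+w^2}$ shows that $\int_0^1\psi=1/\kappa$.

Consider the martingale $g(B_s,t-s)$, $0\le s<t$. It is at most $1$ for $s\le t-1$. At a time $s=t-1+w$ with $0\le w\le\tau$ and $w<1$, it is at most $\psi(\sqrt w)$, with equality if $w=\tau$. Optional stopping and bounded convergence therefore give
\begin{equation}\label{eq:stop}
t^{-1/2}=\E\left[\psi(\sqrt\tau)\1_{\{\tau<1\}}\right]=\int_0^1\psi(y)f_t(y)\,dy\,.
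\end{equation}
Both factors are nonincreasing. By Chebyshev's integral inequality, the right side is at least $\int_0^1\psi\cdot\int_0^1f_t=u_1(0,t)/\kappa$, which proves the first assertion. Multiplying \eqref{eq:stop} by $\sqrt t$ and letting $t\to\infty$ gives $\kappa'=\kappa$.
\end{proof}

In particular, every martingale as in Lemma \ref{lem:cont} satisfies $\P(\|Y_t\|\le R)\le\kappa R/\sqrt t$. To return to discrete time, we smooth $u$. Fix $0<\e\le1$ and a smooth probability density $\varphi(y,s)$ on $\R^2\times\R$ that is radial in $y$ and supported in $\{\|y\|\le\e,\ 0\le s\le\e\}$. For $x\in\R^2$ and $t\ge0$, let
\[
U(x,t)=\iint u_{1+2\e}(\|x+y\|,t+s)\,\varphi(y,s)\,dy\,ds\,.
\]
This function is smooth, and its derivatives of order at most three are bounded in terms of $\e$. It is radial in $x$, so it also defines a function on $\cH\times[0,\infty)$.

\begin{lemma}\label{lem:transfer}
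If $\|D_k\|\le L\le1$ for all $k$ and $\qv n=V$ almost surely, then
\[
\P(\|X_n\|\le1)\le U(x_0,V)+K_\e LV\,,
\]
where $K_\e$ depends only on $\e$.
\end{lemma}

\begin{proof}
Let $x\in\R^2$, let $\mathbf e\in\R^2$ be a unit vector, and let $a>0$. Consider the process that follows $x+B_s\mathbf e$ until time $a$, and then performs Brownian motion along a line through its position and the origin. Lemma \ref{lem:cont} gives
\[
\E\,u_R(\|x+B_a\mathbf e\|,t)\le u_R(\|x\|,t+a)\,.
\]
Averaging against $\varphi$, we get $\E\,U(x+B_a\mathbf e,t)\le U(x,t+a)$. Letting $a\to0$ shows that $\frac12\partial_{\mathbf e}^2U\le\partial_tU$.

Any $x,z\in\cH$ lie in a common plane (we may assume that $\dim\cH\ge2$). Taylor's formula in that plane gives
\[
U(x+z,t)\le U(x,t)+\langle\nabla U(x,t),z\rangle+\|z\|^2\partial_tU(x,t)+O_\e(\|z\|^3)\,.
\]
Here $\nabla U(x,t)$ is a multiple of $x$ that does not depend on the plane. Since $v_k^2\le Lv_k$, a Taylor expansion in $t$ then yields
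\[
\E_{k-1}U(X_k,t_k)\le U(X_{k-1},t_{k-1})+K_\e Lv_k\,.
\]
Sum over $k\le n$, and note that $U(x,0)=1$ for $\|x\|\le1$, because $(1+\e)^2+\e\le(1+2\e)^2$.
\end{proof}

The error in Lemma \ref{lem:transfer} grows with $V$. We therefore use it only for the last part of the trajectory, and rely on Section \ref{sec:upper} for the rest.

\begin{proof}[Proof of Theorem \ref{thm:constant}]
Fix $0<\e\le1$. We will find $\eta=\eta(\e)>0$ such that $\P(\|X_n\|\le R)\le(\kappa+C\e)R/\sqrt V$ whenever $L\le\eta R$. This suffices, since Theorem \ref{thm:main} gives the bound $C(1+1/\eta)L/\sqrt V$ when $L>\eta R$. By scaling, we may take $R=1$.

Put $\kappa_\e=(1+2\e)\kappa$. By Lemma \ref{lem:kappa}, $U(x,t)\le\kappa_\e/\sqrt t$ for all $x$ and $t>0$. By the same lemma, we can fix $A=A(\e)\ge4$ so large that
\[
U(x,t)\le\kappa_\e\,g(x,t+a)+\e^2A^{-1/2}\qquad\text{for all }x,\ \ t\in[A-1,A],\ \ a\in[0,1]\,.
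\]
Choose $\eta\le\e$ with $K_\e\eta A^{3/2}\le\e^2$, and assume that $L\le\eta$. If $V\le A$, Lemma \ref{lem:transfer} gives the claim.

Suppose that $V>A$. Let $\sigma$ be the first $k$ with $t_k\le A$, so that $t_\sigma\in[A-L^2,A]$. Put $q=\P(\|X_n\|\le1\mid\cF_\sigma)$. Under a regular conditional distribution given $\cF_\sigma$, the rest of the path is a martingale with total variance $t_\sigma$. Lemma \ref{lem:transfer} gives
\[
q\le\kappa_\e\,g(X_\sigma,t_\sigma+L^2)+2\e^2A^{-1/2}.
\]
Theorem \ref{thm:main}, applied with increment bound $1$, gives
\[
q\le CA^{-1/2}e^{-\|X_\sigma\|/\sqrt A}\,.
\]
Here we used that $t\,h(r/t)\ge\lambda r-t(e^\lambda-1-\lambda)\ge r/\sqrt A-1$ for $t\le A$ and $\lambda=A^{-1/2}$. Since the minimum of two numbers is at most their geometric mean,
\begin{equation}\label{eq:q}
q\le\kappa_\e\,g(X_\sigma,t_\sigma+L^2)+C\e A^{-1/2}e^{-\|X_\sigma\|/(2\sqrt A)}\,.
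\end{equation}

We now apply Section \ref{sec:upper} to the martingale $X/L$, with total variance $V/L^2$ and $\omega\equiv0$. Then $\delta(\rho)=1/\rho$, and \eqref{eq:Hbound} reads $H(\rho)\le CL/\sqrt V$. Inequality \eqref{eq:sup} with $\rho=2\sqrt A/L$ gives
\[
\E\,e^{-\|X_\sigma\|/(2\sqrt A)}\le C\sqrt{A/V}\,.
\]
Next use Lemma \ref{lem:sum} between the times $0$ and $\sigma$, with $a=1$ and $\mathcal S=\{2^j\sqrt A/L:j\ge1\}$. As $g(x/L,t/L^2)=L\,g(x,t)$, we obtain
\[
\E\,g(X_\sigma,t_\sigma+L^2)\le g(x_0,V+L^2)+\frac{CL}{\sqrt{AV}}\le\frac{1+C\e}{\sqrt V}\,.
\]
Taking expectations in \eqref{eq:q} proves the upper bound.

For optimality, let $X_0=0\in\R^2$. Run simple random walk on the horizontal axis until the first $k$ with $\|X_k\|^2+n-k\le R^2$. From then on, step by plus or minus a unit vector orthogonal to the current position, with equal probabilities. Such steps preserve $\|X_k\|^2+n-k$, so once the switch has occurred we have $\|X_n\|\le R$. Fix $t>0$ and take $R=\sqrt{n/t}$. By Donsker's theorem, for every $0<\rho<1$,
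\[
\liminf_{n\to\infty}\frac{\sqrt n}{R}\,\P(\|X_n\|\le R)\ge\sqrt t\,u_\rho(0,t)\,.
\]
By Lemma \ref{lem:kappa}, the right side tends to $\kappa\rho$ as $t\to\infty$. Since $L/R\to0$ as $n\to\infty$, no constant smaller than $\kappa$ is possible.
\end{proof}

\section{Random walks on vertex-transitive graphs}

We use the same embeddings as \cite{LP13,LPS16}, together with the following consequence of Theorem \ref{thm:main}: if $\|D_k\|\le L$ and $\qv t=V$, then for any starting point,
\begin{equation}\label{eq:simple}
\P(\|X_t\|\le rL)\le C(r+1)L/\sqrt V\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Suppose that $G$ is infinite and amenable. By \cite[Thm.~3.1]{LP13}, there is a nonconstant harmonic map $\Psi$ from the vertices of $G$ to a Hilbert space, equivariant under an isometric action of the automorphism group. By equivariance, the average of $\|\Psi(x)-\Psi(y)\|^2$ over the neighbors $y$ of $x$ does not depend on $x$. Normalize it to be $1$. Then $\Psi$ is $\sqrt d$-Lipschitz, and $X_k=\Psi(Z_k)-\Psi(Z_0)$ is a martingale with $v_k\equiv1$. Apply \eqref{eq:simple} with $L=\sqrt d$ and $V=t$.

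Suppose now that $G$ is finite. We may assume that $\lambda\ge\frac12$, since otherwise $t\le2$. Let $\Psi(x)$ be the orthogonal projection of $\1_{\{x\}}$ onto the $\lambda$-eigenspace. By transitivity, we can rescale so that $\|\Psi(x)\|=1$ for all $x$. The average of $\Psi$ over the neighbors of $x$ is $\lambda\Psi(x)$. Hence the average of $\|\Psi(x)-\Psi(y)\|^2$ over these neighbors is $2(1-\lambda)$, and $\Psi$ is $\sqrt{2d(1-\lambda)}$-Lipschitz. The process
\[
X_k=\lambda^{-k}\Psi(Z_k)-\lambda^{-t}\Psi(Z_0)\qquad(0\le k\le t)
\]
is a martingale with $v_k=\lambda^{-2k}(1-\lambda^2)$, so $V=\lambda^{-2t}-1\ge2t(1-\lambda)$. We have $\lambda^{-t}\le4$ and $\|D_k\|^2\le dv_k$, so we may take $L=4\sqrt{2d(1-\lambda)}$. If $\dist_G(Z_0,Z_t)\le r$, then $\|X_t\|\le rL$, and \eqref{eq:simple} applies again.
\end{proof}

To see that Theorem \ref{thm:graphs} is sharp, let $d\ge3$ and let $G$ be the Cartesian product of $\Z$ with the complete graph on $d-1$ vertices. The first coordinate of $Z_t$ is a lazy walk that moves with probability $2/d$, and the second coordinate contributes at most $1$ to the distance. Thus for all $r,t\ge1$,
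\[
\P\left(\dist_G(Z_0,Z_t)\le r\right)\ge c\min\left(1,r\sqrt{d/t}\right).
\]

\end{document}
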